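\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\calo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Paragraph}[Theorem]{}
\newtheorem*{Example}{Example}

\title[The order of an elimination algebra]{Singularities in positive
characteristic, arcs and the order of an elimination algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bravo and Villamayor proved that the order of an iterated elimination algebra
is independent of the projection, both before and after permissible blow-ups.
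We give a short proof, in any characteristic, by expressing this order as a
max--min of orders along arcs in which no projection appears.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

Resolution of singularities in characteristic zero \cite{Hironaka} proceeds by
induction on the dimension. One restricts the problem to a hypersurface of
maximal contact and records the order of the resulting ideal. It is essential
that this number does not depend on the hypersurface; see \cite{Wlodarczyk} for
a transparent proof.

In positive characteristic such hypersurfaces need not exist. Villamayor
\cite{V07} replaced them by projections. Given a Rees algebra $\G^{(d)}$ on a
smooth scheme $V^{(d)}$ and a suitable smooth morphism $V^{(d)}\to V^{(d-1)}$,
he constructed an \emph{elimination algebra} $\G^{(d-1)}$ on $V^{(d-1)}$.
Repeating the construction $m$ times gives an algebra $\G^{(d-m)}$. The Main
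Theorem of Bravo and Villamayor \cite[Theorem 10.1]{BV} says that, if $\G^{(d)}$
is differential, the order of $\G^{(d-m)}$ does not depend on the projections,
and that this remains true after permissible blow-ups. Their stratification of
the singular locus rests on this theorem.

\medskip

{\bf The aim of this paper.} We give a short and self-contained proof of that
theorem. For an arc $\gamma$ centered at a point $x$, let $v_\gamma$ denote the
order of vanishing along $\gamma$. We show that
\begin{equation}\label{introformula}
\ord\G^{(d-m)}\;=\;\max_{g_1,\dots,g_m}\ \
\inf_{\gamma\subset\{g_1=\dots=g_m=0\}}\
\frac{v_\gamma(\G^{(d)})}{v_\gamma(\m_x)},
\end{equation}
where $g_1,\dots,g_m$ are arbitrary formal functions vanishing at $x$. The right
hand side involves no projection.

The proof has two ingredients. First, the ultrametric inequality shows that,
along arcs, eliminating a variable discards just one equation (Proposition
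\ref{elim}). So $\G^{(d)}$ and $\G^{(d-m)}$ have the same order along all arcs
lying in a certain subscheme defined by $m$ equations. This gives the inequality
$\leq$ in \eqref{introformula}. Second, \emph{every} subscheme defined by $m$
equations shares an arc with the $(m+1)$-dimensional preimage of a general curve
in $V^{(d-m)}$. This gives the inequality $\geq$.

The algebra $\G^{(d)}$ need not be an absolute differential algebra. For this
reason one argument serves both before and after blowing up.

\medskip

{\bf Other approaches and related work.} The case $m=1$, without blow-ups, is
\cite[Theorem 5.5]{V07}. For the full statement, the only proof we know is the
one in \cite[Section 11]{BV}, to which later papers refer (for instance
\cite{BeV2} and \cite{BBE}). There a single complete intersection is constructed
which is finite and flat over the targets of all admissible projections. This
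uses the structure of the tangent ideal of a differential algebra, two kinds of
auxiliary sequences ($\tau$-sequences and nested sequences), a descent by
determinants, the flatness of strict transforms, and a comparison theorem for
orders under finite extensions. None of these is needed here, since in
\eqref{introformula} each projection may use its own equations.

Some of our ideas have clear precedents. Benito and Villamayor recover
$\G^{(d)}$, up to integral closure, from $\G^{(d-1)}$, one monic polynomial, and
the derivatives of that polynomial (\cite{Benito}, \cite{BeV1}; see
\cite[8.8]{BV}). Proposition \ref{elim} shows that the derivatives can be
omitted. The chart computation in Proposition \ref{blowup} is essentially the
one used for \cite[Theorem 9.1]{BV}. The closest formula to
\eqref{introformula} is due to Bravo, Encinas and Pascual-Escudero
\cite[Theorem 6.1]{BEP}. For the algebra attached to the multiplicity of a
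variety $X$, they express the order in dimension $\dim X$ as a minimum over the
arcs of that given $X$. Kawanoue and Matsuki \cite{KM} study a related
invariant, the order modulo a leading generator system.

The use of arcs to test integral dependence is classical \cite{LT}. Orders of
contact of curves in linear sections appear in the $q$-types of D'Angelo and
Catlin (\cite{DAngelo}, \cite{Catlin}); see also Hickel's work on \L ojasiewicz
exponents of generic sections \cite{Hickel}. The dimension count is modeled on
the Courant--Fischer principle for eigenvalues. To our knowledge,
\eqref{introformula} and the resulting proof are new.

\medskip

The paper has four parts. Part \ref{partRees} fixes the notation and collects
three elementary facts. Part \ref{partElim} computes the elimination algebra
along an arc and follows the result through a blow-up. From the theory of
elimination we use only the definitions. The Main Theorem is stated and proved
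in Part \ref{partMain}, and Part \ref{partEpilogue} contains an example.

\part{Rees algebras}\label{partRees}

\section{Rees algebras and arcs}

\begin{Paragraph}{\bf Rees algebras.}
Let $V$ be a smooth scheme over a perfect field $k$. A \emph{Rees algebra} on
$V$ is a locally finitely generated graded subalgebra
$\G=\bigoplus_{n\geq0}I_nW^n$ of $\calo_V[W]$ with $I_0=\calo_V$. If $\nu_x$ is
the order in the regular local ring $\calo_{V,x}$, set
$$\ord_x\G=\inf_{n\geq1}\frac{\nu_x(I_n)}{n}\in\mathbb Q\cup\{\infty\},
\qquad \Sing\G=\{x:\ord_x\G\geq1\}.$$
The infimum is a minimum over any finite set of homogeneous generators.

A smooth closed subscheme $Y$ is a \emph{permissible center} if
$Y\subset\Sing\G$, or equivalently if $I_n\subset I(Y)^n$ for all $n$. The
blow-up $V\leftarrow V'$ at $Y$ is then a \emph{permissible monoidal
transformation}. The \emph{transform} $\G'$ is locally generated by the elements
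$(g/e^n)W^n$, where $gW^n$ runs over generators of $\G$ and $e$ is an equation
of the exceptional divisor.
\end{Paragraph}

\begin{Paragraph}\label{conv}{\bf Conventions.}
Since $k$ is perfect, extending scalars to $\overline k$ preserves orders. It
also commutes with blow-ups, with transforms, and with the construction in
\ref{defelim}. So \emph{we assume that $k$ is algebraically closed}; over a
perfect field, everything is to be computed at a geometric point above the given
closed point. We pass freely to \'etale neighborhoods, which changes neither
orders nor complete local rings. We write $\m_x$ for the maximal ideal at a
closed point $x$.
\end{Paragraph}

\begin{Paragraph}{\bf The order along an arc.}
An \emph{arc at $x$} is a local $k$-algebra homomorphism
$\gamma:\widehat\calo_{V,x}\to k[[t]]$. Set $v_\gamma(g)=\ord_t\gamma(g)$, which
is $\infty$ if $\gamma$ kills $g$. For an ideal $J$, let $v_\gamma(J)$ be the
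least value of $v_\gamma$ on $J$. The arc is \emph{nonconstant} if
$v_\gamma(\m_x)<\infty$. Define
$$v_\gamma(\G)=\inf_{n\geq1}\frac{v_\gamma(I_n)}{n}.$$
This is again a minimum over any finite set of homogeneous generators. Given a
morphism $(V,x)\to(U,y)$, we evaluate $v_\gamma$ on functions, ideals and Rees
algebras on $U$ by pulling them back.
\end{Paragraph}

The following three facts are standard.

\begin{Lemma}\label{newton}
If $P(T)=T^n+c_1T^{n-1}+\dots+c_n=\prod_i(T-\lambda_i)$ over a field with a
valuation $v$, then $\min_j v(c_j)/j=\min_i v(\lambda_i)$.
\end{Lemma}

\begin{proof}
Each $c_j$ is a form of degree $j$ in the roots, which gives $\geq$. If a root
$\lambda$ had $v(\lambda)<v(c_j)/j$ for all $j$, then $\lambda^n$ would be the
only term of least value in $P(\lambda)=0$, which is impossible.
\end{proof}

Applied to equations of integral dependence, the lemma shows that
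$v_\gamma(\G)$ depends only on the integral closure of $\G$.

\begin{Lemma}\label{krull}
If $\dim V=d\geq1$, any $d-1$ elements of the maximal ideal of
$\widehat\calo_{V,x}$ are killed by a common nonconstant arc.
\end{Lemma}

\begin{proof}
By Krull's height theorem they lie in a prime $\mathfrak p$ with
$\dim\widehat\calo_{V,x}/\mathfrak p=1$. The normalization of this complete
local domain is finite over it, local and complete \cite[Theorem 4.3.4]{HS}. It
is therefore a complete discrete valuation ring with coefficient field $k$, that
is, $k[[t]]$.
\end{proof}

\begin{Lemma}\label{test}
Let $J\subset\calo_{V,x}$ be generated by part of a regular system of
parameters. If $v_\gamma(\G)\geq v_\gamma(J)$ for every arc at $x$, then
$I_n\subset J^n$ at $x$ for all $n$.
\end{Lemma}

\begin{proof}
Take parameters $(u,w)$ with $J=\langle u\rangle$, and suppose that
$g\in I_n\setminus J^n$. Let $g_a(u,w)\neq0$ be the part of the power series $g$
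of lowest degree $a$ in $u$, so $a<n$. Choose vectors $p,q$ over $k$ with
$g_a(p,tq)\neq0$. For large $N$, the arc $(u,w)\mapsto(t^Np,tq)$ gives
$v_\gamma(g)<(a+1)N\leq n\,v_\gamma(J)$, a contradiction.
\end{proof}

\part{Elimination}\label{partElim}

\section{The elimination algebra along an arc}

Throughout this section $x\in\Sing\G$ is a closed point,
$\beta:(V,x)\to(U,y)$ is a smooth morphism of smooth schemes of relative
dimension one, and $C$ is its fiber through $x$. If $z$ is a function of order
one on $C$ at $x$, then $\widehat\calo_{V,x}=\widehat\calo_{U,y}[[z]]$.

\begin{Paragraph}\label{admissible}{\bf Admissible projections.}
Call $fW^n\in\G$, with $n\geq1$, \emph{transversal} if $f|_C$ has order exactly
$n$ at $x$. Such an element exists if and only if $\ker d\beta$ meets the
tangent cone of $\G$ only at the origin, because that cone is defined by the
images of the $I_n$ in $\m_x^n/\m_x^{n+1}$.

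The projection $\beta$ is \emph{$\G$-admissible} at $x$ if $\G$ has a
transversal element and is \emph{$\beta$-differential}. The latter means that
$D(I_n)\subset I_{n-j}$ for every $\calo_U$-linear differential operator $D$ of
order at most $j\leq n$. (In \cite[Definition 8.1]{BV} it is also required that
$\Sing\G$ have no component of codimension one through $x$. We shall not need
this.)
\end{Paragraph}

\begin{Paragraph}\label{defelim}{\bf The elimination algebra.}
We recall the construction of \cite{V07}; see also \cite[8.7]{BV} and
\cite[Section 3]{Benito}. Let $\beta$ be admissible. In \'etale neighborhoods,
choose monic polynomials $F_1,\dots,F_r\in\calo_{U,y}[z]$, of degrees
$n_i\geq1$, such that $F_iW^{n_i}\in\G$ and $\G$ is integral over its subalgebra
\begin{equation}\label{monic}
\calo_V\big[\,\Delta^jF_i\,W^{n_i-j}\ :\ 1\leq i\leq r,\ 0\leq j<n_i\,\big].
\end{equation}
Here $\Delta^j$ is defined by $F(z+T)=\sum_j\Delta^jF(z)\,T^j$.

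Such polynomials exist. Indeed, let $fW^n$ be transversal. For each generator
$gW^l$ of $\G$, one of $g^nW^{nl}$ and $(g^n+f^l)W^{nl}$ is transversal. So $\G$
is integral over an algebra generated by finitely many transversal elements, and
Weierstrass preparation makes these monic.

Put $N=\sum n_i$. Split variables $Y_1,\dots,Y_N$ into blocks of sizes
$n_1,\dots,n_r$, which stand for the roots of $F_1,\dots,F_r$. Let
$H\in k[Y_i-Y_j]_{1\leq i,j\leq N}$ be homogeneous of degree $l\geq1$ and
symmetric in each block. Its value at the roots is a polynomial in the
coefficients of the $F_i$, hence an element $h\in\calo_{U,y}$. The
\emph{elimination algebra} $\R_{\G,\beta}\subset\calo_U[W]$ is generated by all
these elements $hW^l$. In what follows it may be replaced by any Rees algebra
with the same integral closure.
\end{Paragraph}

The next definition records all that we shall use about this construction.

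\begin{Definition}\label{presentation}
A \emph{presentation} $(V,x,\G)\to(U,y,\HH)$ consists of a smooth morphism
$\beta$ of relative dimension one, a Rees algebra $\HH$ on $U$, and a
transversal element $fW^n\in\G$, such that
\begin{equation}\label{star}
v_\gamma(\G)=\min\Big\{\frac{v_\gamma(f)}{n},\ v_\gamma(\HH)\Big\}
\quad\text{for every arc $\gamma$ at $x$.}
\end{equation}
\end{Definition}

\begin{Proposition}\label{elim}
If $\beta$ is admissible, then $\beta$, $\HH=\R_{\G,\beta}$ and $F_1W^{n_1}$
form a presentation.
\end{Proposition}

\begin{proof}
The polynomial $F_1$ is monic of degree $n_1$ and lies in $\m_x^{n_1}$, so
$F_1W^{n_1}$ is transversal. Fix an arc $\gamma$, and extend $\ord_t$ to a
valuation $v$ of an algebraic closure of $k((t))$. Apply $\gamma$ to the
coefficients of $F_1,\dots,F_r$, and let $\alpha_1,\dots,\alpha_N$ be the roots
of the resulting polynomials, listed with multiplicity and block by block. Put
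$\zeta=\gamma(z)$ and
$$a=\min_i v(\alpha_i-\zeta),\qquad b=\min_{i,j}v(\alpha_i-\alpha_j),\qquad
c=\frac1{n_1}\sum_{i\leq n_1}v(\alpha_i-\zeta).$$
These are the three terms of \eqref{star}:
\begin{itemize}
\item $v_\gamma(\G)=a$. The value can be computed on the generators
\eqref{monic}, which are the coefficients of the polynomials $F_i(z+T)$. Along
$\gamma$ these polynomials have the roots $\alpha_j-\zeta$, so Lemma
\ref{newton} applies.
\item $v_\gamma(\HH)=b$. Each $H$ is a form in the differences $Y_i-Y_j$, which
gives $\geq$. The non-leading coefficients of $\prod_{i,j}(T-(Y_i-Y_j))$ are
among the $H$, so Lemma \ref{newton} gives $\leq$.
\item $v_\gamma(F_1)/n_1=c$, since
$\gamma(F_1)=\prod_{i\leq n_1}(\zeta-\alpha_i)$.
\end{itemize}
Clearly $a\leq c$, and $a\leq b$ by the ultrametric inequality. If $a<b$, then
all the $\alpha_i-\zeta$ have the same value $a$, and so $c=a$. Hence
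$a=\min\{b,c\}$.
\end{proof}

\begin{Lemma}\label{basic}
For any presentation, $y\in\Sing\HH$, and every arc $\gamma$ at $x$ satisfies
\begin{equation}\label{transv}
v_\gamma(\m_x)\geq\min\{v_\gamma(\G),\ v_\gamma(\m_y)\}.
\end{equation}
\end{Lemma}

\begin{proof}
An arc at $y$ extends to an arc $\gamma$ at $x$ by $z\mapsto0$, and then
$v_\gamma(\HH)\geq v_\gamma(\G)\geq v_\gamma(\m_x)=v_\gamma(\m_y)$. So
$y\in\Sing\HH$ by Lemma \ref{test}.

By transversality, $f\in uz^n+\m_y\m_x^{n-1}$ for a unit $u$. If an arc has
$v_\gamma(\m_x)<v_\gamma(\m_y)$, then $v_\gamma(z)=v_\gamma(\m_x)$, and
therefore $v_\gamma(f)=n\,v_\gamma(\m_x)$. Thus
$v_\gamma(\G)\leq v_\gamma(\m_x)$.
\end{proof}

\section{Presentations and permissible monoidal transformations}

\begin{Proposition}\label{blowup}
Let $\beta:(V,x,\G)\to(U,y,\HH)$ be a presentation. Let $V\leftarrow V'$ be the
blow-up at a permissible center $Y$ through $x$, and let $x'\in\Sing\G'$ be a
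closed point over $x$. Then, in \'etale neighborhoods of $x$ and $y$:
\begin{enumerate}
\item[(i)] $\beta$ maps $Y$ isomorphically onto a permissible center for $\HH$.
\item[(ii)] If $U\leftarrow U'$ is the blow-up at $\beta(Y)$, then $\beta$ lifts
near $x'$ to a presentation $\beta':(V',x',\G')\to(U',y',\HH')$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Since $f\in I(Y)^n$ has order $n$ on $C$, some $z\in I(Y)$ has order one on
$C$. So $Y\to U$ is unramified at $x$, hence a closed immersion in suitable
\'etale neighborhoods. Its image is smooth, so it is defined by an ideal
$J=\langle y_1,\dots,y_s\rangle$, where $y_1,\dots,y_{d-1}$ is a regular system
of parameters at $y$. Then $I(Y)=\langle z,y_1,\dots,y_s\rangle$. Extending any
arc at $y$ by $z\mapsto0$, we get
$$v_\gamma(\HH)\geq v_\gamma(\G)\geq v_\gamma(I(Y))=v_\gamma(J).$$
By Lemma \ref{test}, $\beta(Y)$ is permissible for $\HH$.

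(ii) Write $f$ as a form of degree $n$ in $z,y_1,\dots,y_s$ with coefficients in
$\calo_{V,x}$. The coefficient of $z^n$ is a unit, by transversality. Suppose
that no $y_i$ with $i\leq s$ generates the exceptional ideal at $x'$. Then $z$
generates it and all these $y_i/z$ vanish at $x'$. So $f/z^n$ is a unit, which
contradicts $x'\in\Sing\G'$.

We may thus assume that $x'$ lies in the chart with coordinates
$$e=y_1,\quad y_2/e,\ \dots,\ y_s/e,\quad y_{s+1},\ \dots,\ y_{d-1},
\quad z'=z/e.$$
All but the last are coordinates on a chart of $U'$. Hence $\beta$ lifts to a
smooth morphism $\beta'$, and $e$ defines both exceptional divisors. The fiber
of $\beta'$ through $x'$ is a line with coordinate $z'$, which is contracted to
$x$. On this line $f'=f/e^n$ is a polynomial of degree $n$ in $z'$, so its order
at $x'$ is at most $n$. The order is at least $n$ because $x'\in\Sing\G'$. Thus
$f'W^n$ is transversal.

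It remains to check \eqref{star} for an arc $\gamma$ at $x'$. If
$\gamma(e)\neq0$, subtract $v_\gamma(e)$ from the three terms of \eqref{star}
for $\G,f,\HH$; the result is \eqref{star} for $\G',f',\HH'$. If $\gamma(e)=0$,
complete $e$ to a regular system of parameters at $x'$. Let $\gamma_N$ send $e$
to $t^N$ and agree with $\gamma$ on the other parameters. Then
$\gamma_N(g)\equiv\gamma(g)$ modulo $t^N$, so $v_{\gamma_N}(g)\to v_\gamma(g)$
for every $g$. Both sides of \eqref{star} are minima over finitely many
generators, so the equality passes to the limit.
\end{proof}

\part{Main Theorem}\label{partMain}

\section{Main Theorem \ref{main}}

Following \cite{BV}, a projection $\beta:(V^{(d)},x)\to(V^{(d-m)},x_m)$ is
called \emph{$\G^{(d)}$-admissible} if it is a composition
\begin{equation}\label{chain}
(V^{(d)},x_0,\G^{(d)})\to(V^{(d-1)},x_1,\G^{(d-1)})\to\cdots\to
(V^{(d-m)},x_m,\G^{(d-m)}),
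\end{equation}
with $x_0=x$, in which each arrow is admissible in the sense of \ref{admissible}
and each algebra is the elimination algebra of the preceding one. Superscripts
indicate dimensions.

\begin{Definition}\label{defmu}
Let $\G$ be a Rees algebra on $V$, let $x\in\Sing\G$ be a closed point, and let
$0\leq m\leq\dim V$. Set
$$\mu_m(\G,x)=\sup_{g_1,\dots,g_m}\ \inf_\gamma\
\frac{v_\gamma(\G)}{v_\gamma(\m_x)}.$$
Here $g_1,\dots,g_m$ run over the maximal ideal of $\widehat\calo_{V,x}$, and
$\gamma$ runs over the nonconstant arcs at $x$ that kill all of them. An empty
infimum is $\infty$.
\end{Definition}

\begin{Theorem}[{\bf Main Theorem}]\label{main}
Let $\G^{(d)}$ be a Rees algebra on a smooth scheme $V^{(d)}$ over a perfect
field, and let $x\in\Sing\G^{(d)}$ be a closed point. Let
$\beta:(V^{(d)},x)\to(V^{(d-m)},x_m)$ be a $\G^{(d)}$-admissible projection,
with elimination algebra $\G^{(d-m)}$.
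\begin{enumerate}
\item We have $\ \ord_{x_m}\G^{(d-m)}=\mu_m(\G^{(d)},x)$.
\item Let $V^{(d)}\leftarrow V^{(d)\prime}$ be a composition of permissible
monoidal transformations, and let $x'\in\Sing\G^{(d)\prime}$ be a closed point
over $x$. Then, locally, the images of the centers define permissible monoidal
transformations of $\G^{(d-m)}$ and a commutative diagram with smooth vertical
maps
$$\begin{array}{ccc}
(V^{(d)},x,\G^{(d)})&\longleftarrow&(V^{(d)\prime},x',\G^{(d)\prime})\\[2pt]
\big\downarrow{\scriptstyle\beta}&&\big\downarrow{\scriptstyle\beta'}\\[2pt]
(V^{(d-m)},x_m,\G^{(d-m)})&\longleftarrow&
(V^{(d-m)\prime},x'_m,\G^{(d-m)\prime}),
\end{array}$$
and $\ \ord_{x'_m}\G^{(d-m)\prime}=\mu_m(\G^{(d)\prime},x')$.
\end{enumerate}
In particular, any two $\G^{(d)}$-admissible projections to smooth schemes of
dimension $d-m$ give the same value of $\ord_{x_m}\G^{(d-m)}$, and the same
value of $\ord_{x'_m}\G^{(d-m)\prime}$.
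\end{Theorem}

\begin{Remark}
The last assertion is \cite[Theorem 10.1]{BV}. There it is also assumed that
$\G^{(d)}$ is an absolute differential algebra, that $x$ is a simple point, and
that $m\leq\tau_{\G^{(d)},x}$. Once the projections are given, we need none of
these hypotheses. In (2), $\G^{(d-m)\prime}$ is the transform of the elimination
algebra. The elimination algebra of the transform $\G^{(d)\prime}$ has the same
order, by (1) applied to $\G^{(d)\prime}$.
\end{Remark}

\section{Proof of Theorem \ref{main}}

\noindent{\bf The strategy.} We prove the formula for any chain of
presentations. Both parts of the theorem are special cases.

\begin{Proposition}\label{maxmin}
If every arrow in a sequence \eqref{chain} is a presentation, then
$\ord_{x_m}\G^{(d-m)}=\mu_m(\G^{(d)},x)$.
\end{Proposition}

\begin{proof}
Write $\G=\G^{(d)}$, $\HH=\G^{(d-m)}$, $y=x_m$ and $\omega=\ord_y\HH$. Then
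$\omega\geq1$ by Lemma \ref{basic}. Let $f_1W^{n_1},\dots,f_mW^{n_m}$ be the
transversal elements of the presentations, pulled back to $V^{(d)}$. For every
arc $\gamma$ at $x$, iterating \eqref{star} gives
\begin{equation}\label{A}
v_\gamma(\G)=\min\Big\{\frac{v_\gamma(f_1)}{n_1},\dots,
\frac{v_\gamma(f_m)}{n_m},\ v_\gamma(\HH)\Big\}.
\end{equation}
It also gives $v_\gamma(\G^{(d-i)})\geq v_\gamma(\G)$ for all $i$, so iterating
\eqref{transv} gives
\begin{equation}\label{B}
v_\gamma(\m_x)\geq\min\{v_\gamma(\G),\ v_\gamma(\m_y)\}.
\end{equation}

\medskip

\noindent{\bf Step 1: $\mu_m(\G,x)\geq\omega$.} Take $g_i=f_i$. If $\gamma$
kills these elements, then by \eqref{A}
$$v_\gamma(\G)=v_\gamma(\HH)\geq\omega\,v_\gamma(\m_y)\geq
\omega\,v_\gamma(\m_x).$$

\medskip

\noindent{\bf Step 2: $\mu_m(\G,x)\leq\omega$.} We may assume that
$\omega<\infty$. Choose $hW^l\in\HH$ with $l\geq1$ and $\nu_y(h)=\omega l$. Since
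$0\neq h\in\m_y$, we have $d-m\geq1$. Since $k$ is infinite, there is a regular
system of parameters $y_1,\dots,y_{d-m}$ at $y$ such that $h(y_1,0,\dots,0)$ has
order $\omega l$.

Let $g_1,\dots,g_m$ be arbitrary elements of the maximal ideal of
$\widehat\calo_{V^{(d)},x}$. By Lemma \ref{krull}, some nonconstant arc $\gamma$
at $x$ kills the $d-1$ elements
$$g_1,\dots,g_m,\ y_2,\dots,y_{d-m}.$$
For this arc, \eqref{A} gives
$$v_\gamma(\G)\leq v_\gamma(h)/l=\omega\,v_\gamma(y_1)
=\omega\,v_\gamma(\m_y),$$
where infinite values are allowed. Also $v_\gamma(\G)\leq\omega\,v_\gamma(\G)$,
because $\omega\geq1$. Therefore, by \eqref{B},
$$v_\gamma(\G)\leq\omega\min\{v_\gamma(\G),\ v_\gamma(\m_y)\}\leq
\omega\,v_\gamma(\m_x).$$
So the infimum in Definition \ref{defmu} is at most $\omega$ for every choice of
the $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{conv} we may assume that $k$ is algebraically closed. By Proposition
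\ref{elim}, the factorization \eqref{chain} of $\beta$ is a chain of
presentations. So Proposition \ref{maxmin} gives (1).

For (2), consider a chain of presentations and one permissible blow-up of its
first term, with a singular closed point over $x$. If the center does not
contain $x$, nothing changes locally. Otherwise apply Proposition \ref{blowup}
to the first arrow. It provides a permissible center for the second term, and by
Lemma \ref{basic} the image of the chosen point is singular for the transform of
that term. So the proposition applies to the second arrow, and then to each
arrow in turn. Thus the transforms again form a chain of presentations.

The images of $x'$ at the intermediate stages are singular, since each center
lies in the singular locus and nothing changes outside it. By induction on the
number of blow-ups we obtain the diagram in (2), with $\beta'$ a chain of $m$
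presentations. Proposition \ref{maxmin} now gives (2).

The last assertion follows because Definition \ref{defmu} involves no
projection.
\end{proof}

\part{Epilogue and example}\label{partEpilogue}

Theorem \ref{main} shows that the order obtained at $x'$ depends only on $m$ and
on the integral closure of $\G^{(d)\prime}$ over the complete local ring at
$x'$. It can be computed with any admissible projection of $\G^{(d)\prime}$,
whether or not that projection is lifted from $V^{(d)}$.

The following example illustrates two points. Singular subschemes must be
allowed in Definition \ref{defmu}, and part (2) of the theorem cannot be reduced
to the differential case by saturating the transform.

\begin{Example}
Let $k$ have characteristic $2$, and let $f=z^2+y^5\in k[y,z]$. The differential
algebra generated by $fW^2$ is $\G=\calo[fW^2,fW,y^4W]$. Along any arc at the
origin,
$$v_\gamma(\G)=\min\{v_\gamma(f)/2,\ 4\,v_\gamma(y)\}.$$
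So the projection to the $y$-line is a presentation with $\HH=\calo[y^4W]$, and
$\mu_1(\G,0)=4$. This value is attained on the singular curve $f=0$, by the arc
$(y,z)=(t^2,t^5)$. A smooth curve gives at most $5/2$, because
$v_\gamma(\m_0)=1$ forces $v_\gamma(f)\leq5$.

Now blow up the origin, and let $x'$ be the origin of the chart with coordinates
$y$ and $z'=z/y$. With $f'=z'^2+y^3$, the transform is
$\G'=\calo[f'W^2,yf'W,y^3W]$, and in the same way $\mu_1(\G',x')=3$. The
differential algebra generated by $\G'$ is $\calo[f'W^2,f'W,y^2W]$, for which
$\mu_1=2$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Benito} A. Benito, \emph{The $\tau$-invariant and elimination},
arXiv:1001.3126.

\bibitem{BBE} A. Benito, A. Bravo, S. Encinas, \emph{The asymptotic Samuel
function and invariants of singularities}, arXiv:2107.14188.

\bibitem{BeV1} A. Benito, O. Villamayor, \emph{Monoidal transforms and
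invariants of singularities in positive characteristic}, arXiv:1004.1803.

\bibitem{BeV2} A. Benito, O. Villamayor, \emph{On elimination of variables in
the study of singularities in positive characteristic}, arXiv:1103.3462.

\bibitem{BEP} A. Bravo, S. Encinas, B. Pascual-Escudero, \emph{Nash multiplicity
sequences and Hironaka's order function}, arXiv:1802.02566.

\bibitem{BV} A. Bravo, O. Villamayor, \emph{Singularities in positive
characteristic, stratification and simplification of the singular locus}, Adv.
Math. \textbf{224} (2010), 1349--1418.

\bibitem{Catlin} D. Catlin, \emph{Subelliptic estimates for the
$\overline\partial$-Neumann problem on pseudoconvex domains}, Ann. of Math. (2)
\textbf{126} (1987), 131--191.

\bibitem{DAngelo} J. P. D'Angelo, \emph{Real hypersurfaces, orders of contact,
and applications}, Ann. of Math. (2) \textbf{115} (1982), 615--637.

\bibitem{Hickel} M. Hickel, \emph{Fonction asymptotique de Samuel des sections
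hyperplanes et multiplicit\'e}, J. Pure Appl. Algebra \textbf{214} (2010),
634--645.

\bibitem{Hironaka} H. Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero I, II}, Ann. of Math. (2)
\textbf{79} (1964), 109--326.

\bibitem{HS} C. Huneke, I. Swanson, \emph{Integral closure of ideals, rings, and
modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press,
2006.

\bibitem{KM} H. Kawanoue, K. Matsuki, \emph{Toward resolution of singularities
over a field of positive characteristic (The Idealistic Filtration Program),
Part II}, arXiv:math/0612008.

\bibitem{LT} M. Lejeune-Jalabert, B. Teissier, \emph{Cl\^oture int\'egrale des
id\'eaux et \'equisingularit\'e}, with an appendix by J.-J. Risler,
arXiv:0803.2369.

\bibitem{V07} O. Villamayor, \emph{Hypersurface singularities in positive
characteristic}, Adv. Math. \textbf{213} (2007), 687--733.

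\bibitem{Wlodarczyk} J. W\l odarczyk, \emph{Simple Hironaka resolution in
characteristic zero}, J. Amer. Math. Soc. \textbf{18} (2005), 779--822.

\end{thebibliography}

\end{document}
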